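# Graph Structure of Generalized Chebyshev Maps over Galois Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each root system defines commuting polynomial maps $P_n$ in $r$ variables, which for $r=1$ are the Chebyshev polynomials. We study their functional graphs over $\mathbb Z_{p^k}$ and over all Galois rings, for every $n\ge2$, every $k\ge1$ and every prime $p$ larger than the Coxeter number $h$. We obtain the least period of every state and the number of cycles of every length. For $p>h+1$, the whole graph is isomorphic to that of a system of weighted homogeneous maps, which is linear on the periodic part. For $p=h+1$ this fails, and we find the exact correction. In one variable, we also determine all the trees attached to the cycles for $p>3$, which completes the description of the graph for non-permutation degrees.

## I. Introduction

Chebyshev polynomials, given by $T_n(\cos\theta)=\cos n\theta$, commute under composition. This property has led to encryption and key exchange schemes over residue rings [1], [2], whose security depends on the lengths of the orbits. The normalized polynomial $P_n(x)=2T_n(x/2)$ satisfies
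$$P_n(\tau+\tau^{-1})=\tau^n+\tau^{-n}.$$
Replacing the pair $\{\tau,\tau^{-1}\}$ by an orbit of a Weyl group gives the *generalized Chebyshev maps* of Veselov [3] and Hoffman and Withers [4]. Those of type $A$, studied earlier by Lidl and Wells [5], raise all the roots of a monic polynomial to the $n$-th power.

In one variable, the functional graph over a finite field was found by Gassert [6] for prime degree and by Qureshi and Panario [7] in general. Over $\mathbb Z_{p^k}$, Yoshioka [2] studied the periods of individual sequences. Li, Lu, Tan and Chen [8] determined the graph when $p>3$ and the polynomial is a permutation. Lu, Dai and Li [9] did the same for $p=2,3$. The strongest result known to us is that of Panraksa and Tangboonduangjit [10], who count the cycles for every degree and every odd prime. Their work concerns the periodic part of the graph, and does not describe the trees.

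In several variables, the permutation property is understood over finite fields [5], [11] and, in type $A$, over residue rings [12]. We know of no determination of the cycles modulo prime powers. The difficulty is that the parametrization by a torus is ramified along all the reflection walls, whereas in one variable it is ramified only at two points, which can be treated by direct calculation.

Let $\mathcal O/p^k$ be the Galois ring with residue field $\mathbb F_q$, let $v$ be the $p$-adic valuation, and put $w=v(n^{p-1}-1)$. The contributions of this paper are as follows.

- For every irreducible root system and $p>h$, we give the least period of every state (Theorem 1). We show that $P_n^m$ has exactly
$$\sum_{b\in\mathbb F_q^r,\ P_n^m(b)=b}\varepsilon_b\,q^{\,a_b\min(k-1,\;w+v(m))}\tag{1}$$
fixed points in $(\mathcal O/p^k)^r$ (Theorem 3). Here $a_b$ is the dimension of the fixed space of the Jacobian matrix of $P_n^m$ at $b$. The factor $\varepsilon_b$ is $1$, except that it is $2$ in an explicit case with $p=h+1$. The case $r=1$, $q=p$ is the count of [10].
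- For $p>h+1$, we give a normal form for the entire graph, transients included (Theorem 2). It fails when $p=h+1$.
- In one variable, we determine every tree for all $n$ and all $p>3$ (Theorem 4).

The torus parametrization is standard [5], [11]. In one variable, Teichmüller lifts and the $p$-adic logarithm are used in [10], where the anomaly at $p=3$ is explained by a second fixed point in the same residue class. Lemma 4 extends that explanation to all ranks. The main new step is Lemma 3, which shows that the logarithm remains an isometry after passing to the quotient by a reflection group.

Section II constructs local coordinates and derives the least period. Section III describes the graph. Section IV discusses key exchange, and Section V concludes.

## II. Local Coordinates and the Least Period

### A. Preliminary

Let $\Phi$ be an irreducible reduced root system of rank $r$. Let $W$ be its Weyl group and $\Lambda$ its weight lattice, with fundamental weights $\varpi_1,\dots,\varpi_r$. For a ring $R$, put $\mathbb T(R)=\mathrm{Hom}(\Lambda,R^\times)$ and $\mathfrak t(R)=\mathrm{Hom}(\Lambda,R)\cong R^r$. Define $\chi=(\chi_1,\dots,\chi_r)$ by $\chi_i(\tau)=\sum_{\lambda\in W\varpi_i}\tau(\lambda)$. We use the following classical facts.

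- **(R1)** $\mathbb Z[\Lambda]^W=\mathbb Z[\chi_1,\dots,\chi_r]$ [13, Ch. VI, §3]. The same then holds over any coefficient ring. Over an algebraically closed field, $\chi$ is onto and its fibres are the $W$-orbits.
- **(R2)** In characteristic zero, the stabilizer $W_t$ of a point $t\in\mathbb T$ of finite order is generated by reflections ([13, Ch. V, §3], applied to the affine Weyl group).
- **(R3)** The degrees of $W$ satisfy $d_1\le\dots\le d_{r-1}<d_r=h$, $d_i+d_{r+1-i}=h+2$ and $\prod d_i=|W|$, and $W$ has $rh/2$ reflections [13, Ch. V]. Also $\sum_{g\in W}Z^{\dim\mathrm{Fix}(g)}=\prod_i(Z+d_i-1)$ [14].
- **(R4)** A finite reflection group has an element with an eigenvalue of order $d$ if and only if $d$ divides one of its degrees. An element of $W$ with eigenvalue $e^{2\pi i/h}$ is a Coxeter element, and so fixes no nonzero vector [15, Theorems 3.4 and 4.2].
- **(R5)** Over a field in which its order is invertible, a finite reflection group has a polynomial ring of invariants [13, Ch. V, §5].

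By (R1), there is a unique integral polynomial map $P_n$ with $P_n(\chi(\tau))=\chi(\tau^n)$, and $P_n^m=P_{n^m}$.

**Throughout, $n\ge2$ and $p>h$.** Hence $p$ is odd and $p\nmid|W|$. The recurring notation is listed in Table I.

**Table I. Nomenclature.**

| Symbol | Meaning |
|---|---|
| $\mathcal O$ | Integers of the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$ |
| $\mathcal O'$, $\sigma$ | Unramified extension of $\mathcal O$ of degree $\lvert W\rvert$, and its Frobenius over $\mathcal O$ |
| $v$ | Valuation on $\overline{\mathbb Q}_p$ with $v(p)=1$; for a vector, the minimum over its entries |
| $\mathfrak m$, $\mathbb T^1$ | $\{a:v(a)>0\}$ and $\mathrm{Hom}(\Lambda,1+\mathfrak m)$ |
| $G_k$ | Functional graph of $P_n$ on $(\mathcal O/p^k)^r$ |
| $D_b$, $D_b'$ | Points of $\mathcal O^r$, respectively $\mathcal O'^r$, that reduce to $b\in\mathbb F_q^r$ |

Given $b\in\mathbb F_q^r$, choose $\bar t\in\mathbb T(\overline{\mathbb F}_q)$ with $\chi(\bar t)=b$. Let $t$ be its lift of finite order prime to $p$; it has the same stabilizer as $\bar t$. Since $b$ is rational, $t^q=ft$ for some $f\in W$, which normalizes $W_t$. It follows that $t\in\mathbb T(\mathcal O')$, $\sigma t=t^q$ and $\chi(t)\in D_b$. We call $\chi(t)$ the *centre* of $D_b$.

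Since $\mathbb Z[\Lambda]$ is integral over its invariants, every $x\in D_b'$ can be written as
$$x=\chi(ts),\qquad s\in\mathbb T^1,\tag{2}$$
with $s$ unique up to $W_t$.

As $p\nmid|W|$, taking invariants commutes with reduction modulo $p$. By (R2), (R5) and Nakayama's lemma,
$$\mathbb Z_p[\mathfrak t]^{W_t}=\mathbb Z_p[I_1,\dots,I_r],$$
where the $I_i$ are homogeneous and their degrees $e_i$ are the degrees of $W_t$. By Maschke's theorem, we may choose them to span a module stable under the normalizer of $W_t$. Thus
$$I(gX)=\rho(g)I(X)$$
for $g$ in this normalizer, where $\rho(g)\in GL_r(\mathbb Z_p)$ only mixes invariants of equal degree. We fix one such $I$ for each subgroup $W_t$, taking the standard coordinates when $W_t=1$.

Call $b$ *exceptional* if $p=h+1$ and $W_t=W$, and *ordinary* otherwise.

### B. Coordinates on a Residue Class

Lemma 1 bounds the degrees $e_i$. Lemma 2 gives an integral coordinate on each residue class. Lemma 3 replaces it by a logarithmic coordinate on ordinary classes, and Lemma 4 treats the exceptional classes.

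**Lemma 1.** *One has $e_i\le h$, with strict inequality for all $i$ if $W_t\ne W$. In particular, all $e_i\le p-2$ when $b$ is ordinary.*

*Proof.* By (R4), each $e_i$ divides a degree of $W$, so $e_i\le h$. Suppose that $e_i=h$. Then an irreducible factor of $W_t$ has Coxeter number $h$. It contains an element with eigenvalue $e^{2\pi i/h}$, and this element fixes no nonzero vector by (R4). So the factor has rank $r$ and contains $rh/2$ reflections. Hence it equals $W$. ∎

The group $\mathbb T^1$ is a $\mathbb Z_p$-module under exponentiation. Let $\Delta\subset\mathbb Z_p^\times$ be the group of $(p-1)$-th roots of unity. Put $z_0(s)=(s(\varpi_i)-1)_i\in\mathfrak t(\mathfrak m)$ and
$$z(s)=\frac1{(p-1)|W|}\sum_{g\in W,\ \omega\in\Delta}\omega^{-1}g^{-1}z_0(gs^\omega).$$
This is a power series in $z_0$ over $\mathbb Z_p$ with linear term $z_0$. So $z$ is a coordinate on $\mathbb T^1$, and
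$$z(gs^\omega)=\omega\,g\,z(s).\tag{3}$$
For $x$ as in (2), define
$$u(x)=I(z(s)),\qquad L(x)=I(\log s).$$
Give the variable $u_i$ the *weight* $e_i$. An *isometry* is a map that preserves $v(x-x')$.

**Lemma 2.** *The map $u$ is a power series in $x-\chi(t)$ over $\mathcal O'$, with no constant term and with invertible linear part. Hence it is a bijective isometry $D_b'\to p\mathcal O'^r$. If $W_t=W$, the same holds over $\mathcal O$.*

*Proof.* Complete $\mathcal O'[\Lambda]^W=\mathcal O'[\chi]$ at the maximal ideal $(p,\chi-\chi(t))$. Completion is flat, so it commutes with taking invariants. The corresponding completion of $\mathcal O'[\Lambda]$ is the product of its completed local rings at the points of $W\bar t$. These are permuted transitively by $W$, and the one at $\bar t$ is $\mathcal O'[[z]]$. Therefore
$$\mathcal O'[[\chi-\chi(t)]]=\mathcal O'[[z]]^{W_t}=\mathcal O'[[I(z)]].$$
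Both $\chi-\chi(t)$ and $I(z)$ vanish at $z=0$, so each is an integral power series in the other with no constant term. If $W_t=W$, then $t^q=t$, and the argument applies over $\mathcal O$. ∎

**Lemma 3.** *Let $b$ be ordinary, and put $M_b=\{y\in\mathcal O'^r:\sigma y=\rho(f)y\}$. Then $M_b$ is a free graded $\mathcal O$-module with $M_b\otimes_{\mathcal O}\mathcal O'=\mathcal O'^r$, and $L$ is a bijective isometry $D_b\to pM_b$. Moreover, $L$ and $u$ have the same linear part at the centre.*

*Proof.* Expand $\log s$ as a series in $z$. By (3), only degrees congruent to $1$ modulo $p-1$ occur:
$$\log s=z+\sum_{j\ge1}\ell_j(z),\qquad \deg\ell_j=1+j(p-1).$$
Each $\ell_j$ is $W$-equivariant. The part of degree $\mu$ of $\log(1+z_0)$ has denominator at most $p^{\lfloor\log_p\mu\rfloor}$, and $1+j(p-1)<p^{j+1}$. So $p^j\ell_j$ is integral. Substituting into $I_i$ gives
$$L_i=u_i+\sum_{j\ge1}F_{ij}(u),$$
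where $F_{ij}$ has weight $e_i+j(p-1)$ and $p^jF_{ij}\in\mathbb Z_p[u]$.

Put $u=py$, and consider a monomial of $F_{ij}$ that is a product of $D$ variables. By Lemma 1,
$$D(p-2)\ge e_i+j(p-1).$$
Hence $D\ge j+1$, and $D-j\to\infty$ as $j\to\infty$. The coefficient of this monomial in $L_i/p$ has valuation at least $D-j-1\ge0$. It can be a unit only if $D=j+1$. In that case, each of its factors has weight at least
$$e_i+j(p-1)-j(p-2)>e_i.$$

Thus $L/p$ is an integral power series in $y$ whose coefficients tend to zero, and
$$L_i/p\equiv y_i+(\text{a polynomial in the }y_a\text{ with }e_a>e_i)\pmod p.$$
This triangular map is bijective modulo $p$, and its Jacobian matrix is everywhere invertible. By Hensel's lemma and Lemma 2, $L$ is a bijective isometry $D_b'\to p\mathcal O'^r$. Since $D\ge2$, its linear part is that of $u$.

Extend $\sigma$ to $\overline{\mathbb Q}_p$. Then $\sigma x=\chi(ft\cdot\sigma s)=\chi(t\cdot f^{-1}\sigma s)$, so
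$$L(\sigma x)=\rho(f)^{-1}\sigma L(x).$$
Hence $x\in D_b$ if and only if $L(x)\in pM_b$. The semilinear map $\rho(f)^{-1}\sigma$ preserves the grading and has order dividing $|W|$. Galois descent for the unramified extension $\mathcal O'/\mathcal O$ gives the assertions on $M_b$. ∎

Now let $b$ be exceptional, so that $e_i=d_i$. Use the coordinate $y=u/p\in\mathcal O^r$. For $c\in\mathbb Z_p^\times$, the series $I(z(s^c))$ is $W$-invariant, so it is an integral series in $u$. Denote the resulting map on $y$ by $[c]$. Then $[cc']=[c][c']$, and (3) gives $[\omega]=\mathrm{diag}(\omega^{d_i})$ for $\omega\in\Delta$.

**Lemma 4.** *Let $p=h+1$. There is $y_*\in\mathbb Z_p^r$, nonzero modulo $p$ and fixed by every $[c]$, such that*
$$v([c]y-y)=v(c-1)+\max\{v(y),\,v(y-y_*)\}\tag{4}$$
*for all $y\in\mathcal O^r$ and all $c\in1+p\mathbb Z_p$.*

*Proof.* We may assume $c\ne1$. The proof has three steps.

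*Step 1: the second fixed point.* It comes from the class of regular elements of order $h+1$, which is classical [16]. We derive the properties we need.

The sum of $\det g$ over a nontrivial reflection group is zero. Each $g\in W$ fixes $p^{\dim\mathrm{Fix}(g)}$ points of the $p$-torsion subgroup $\mathbb T[p]$, because $p\nmid|W|$. By (R2) and (R3), the number of points of $\mathbb T[p]$ with trivial stabilizer is therefore
$$\sum_{g\in W}\det(g)\,p^{\dim\mathrm{Fix}(g)}=\prod_i(p+1-d_i)=\prod_id_i=|W|.$$
So these points form a single orbit $Ws_*$. This orbit is stable under all powers prime to $p$, and hence under Galois conjugation. Thus $u_*=I(z(s_*))$ lies in $p\mathbb Z_p^r$, and $y_*=u_*/p$ is fixed by every $[c]$.

One has $v(z(s_*))=1/(p-1)=1/h$. Each entry $z_i$ is a root of $\prod_{g}(Z-(gz)_i)$, whose $j$-th coefficient is an integral polynomial of weight $j$ in $u$. If $v(u_{*,i})>d_i/h$ held for all $i$, it would follow that $v(z(s_*))>1/h$. This inequality does hold for $i<r$, so it fails for $i=r$. Hence $y_{*,r}$ is a unit.

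*Step 2: the shape of $\Psi(y)=([c]y-y)/(c-1)$.* Entrywise,
$$z_0(s^c)-z_0(s)=(1+z_0)\big((1+z_0)^{c-1}-1\big).$$
This series is integral. Since $v\binom{c-1}{j}\ge v(c-1)-v(j)$, its part of degree $\mu$ has valuation at least $v(c-1)-\lfloor\log_p\mu\rfloor$.

Now $u_i$ is an integral series of order $d_i$ in $z_0$. So the part of weight $\mu$ of $u_i(s^c)-u_i(s)$ has valuation at least
$$v(c-1)-\lfloor\log_p(\mu-d_i+1)\rfloor.$$
Since $[c]$ commutes with the action of $\Delta$, only the weights $\mu=d_i+jh$ with $j\ge0$ occur. The part with $j=0$ is $(c^{d_i}-1)u_i$.

For $j\ge1$, a monomial of weight $d_i+jh$ has $D\ge j+1$ factors. Its coefficient in $\Psi_i$ has valuation at least
$$D-1-\lfloor\log_p(1+j(p-1))\rfloor.$$
This is nonnegative, tends to infinity with $j$, and vanishes only for $j=1$, $D=2$. So $\Psi$ is an integral series whose coefficients tend to zero. Modulo $p$, the series $\Psi_i$ is $d_iy_i$ plus a quadratic form of weight $d_i+h$.

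Collect the variables of each weight $d<h$ into a vector $y_{(d)}$. Then, modulo $p$,
$$\Psi_r\equiv hy_r+\beta y_r^2,\qquad \Psi_{(d)}\equiv(d+y_rC_d)\,y_{(d)}+Q_d.\tag{5}$$
Here $\beta$ is a constant, $C_d$ is a constant matrix, and $Q_d$ involves only variables of weight strictly between $d$ and $h$.

*Step 3: the zeros of $\Psi$.* Since $\Psi(y_*)=0$ and $y_{*,r}$ is a unit, the roots of $\Psi_r$ modulo $p$ are $0$ and $y_{*,r}$.

The stabilizer of $s_*$ is trivial, so $s\mapsto u$ is a local analytic isomorphism at $s_*$. The map $s\mapsto s^c$ fixes $s_*$, and its derivative there is the scalar $c$. Hence the Jacobian matrix of $\Psi$ at $y_*$ is the identity.

By (5), the Jacobian matrix modulo $p$ is block triangular, with diagonal blocks $d+y_rC_d$ and $h+2\beta y_r$. These blocks are thus invertible at $y_r=y_{*,r}$, and clearly also at $y_r=0$. Solving (5) in decreasing order of weight shows that $\Psi$ has exactly two zeros modulo $p$, namely $0$ and $y_*$. Its Jacobian matrix is invertible at both. Therefore $v(\Psi(y))=\max\{v(y),v(y-y_*)\}$, which is (4). ∎

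### C. Explicit Form of the Least Period

Points in the same $W$-orbit have the same order. Hence $b$ is periodic in $G_1$ if and only if the order of $t$ is prime to $n$. Assume this, and let $N$ be the least period of $b$. Then $t^{n^N}=gt$ for some $g\in W$, and $g$ normalizes $W_t$.

If $p\nmid n$, write $n=\omega\gamma$ with $\omega\in\Delta$ and $\gamma\in1+p\mathbb Z_p$, so that $w=v(\gamma-1)$. Put
$$B=\mathrm{diag}(\omega^{Ne_i})\,\rho(g)^{-1},\qquad \kappa=w+v(N).$$
The matrix $B$ has finite order prime to $p$. For $x\in D_b$, define a coordinate $y$ and a *depth* $\delta$ as follows:

- if $b$ is ordinary, $y=L(x)/p\in M_b$ and $\delta=v(y)$;
- if $b$ is exceptional, $y=u(x)/p\in M_b:=\mathcal O^r$ and $\delta=\max\{v(y),v(y-y_*)\}$.

**Theorem 1.** *Let $x\in D_b$, with $b$ periodic of least period $N$.*

1. *If $p\mid n$, the only periodic vertex of $G_k$ above $b$ is the centre, and its least period is $N$.*
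2. *If $p\nmid n$, then $x$ is periodic in $G_k$, with least period*
$$N\cdot l\cdot p^{\max(0,\;k-1-\kappa-\delta)},$$
*where $l$ is the least $j\ge1$ with $B^jy\equiv y\pmod{p^{k-1}}$. Moreover, $B$ is similar modulo $p$ to the Jacobian matrix $J$ of $P_n^N$ at $b$.*

*Proof.* The centre is fixed by $P_n^N$, since $t^{n^N}=gt$.

1) One has $\chi_i(\tau^p)\equiv\chi_i(\tau)^p\pmod p$. So the Jacobian matrices of $P_p$ and of $P_n=P_{n/p}\circ P_p$ vanish modulo $p$. Hence $P_n^N$ is a contraction of $D_b$, and the claim follows.

2) From (2), $P_n^N(x)=\chi(t\cdot g^{-1}s^{n^N})$. If $b$ is ordinary, $P_n^N$ therefore acts on $y$ by the matrix
$$\mathrm{diag}(n^{Ne_i})\,\rho(g)^{-1}=BU,\qquad U=\mathrm{diag}(\gamma^{Ne_i}).\tag{6}$$
Both $BU$ and $U$ preserve $M_b$, so $B$ does too. Since $p\nmid e_i$,
$$v(U^jy-y)=\kappa+v(j)+\delta.\tag{7}$$
If $b$ is exceptional, $P_n^N$ acts as $BU$ with $U=[\gamma^N]$, and (7) holds by Lemma 4.

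In both cases, $B$ and $U$ are commuting permutations of $M_b/p^{k-1}M_b$. The order of $B$ is prime to $p$, and that of $U$ is a power of $p$. So $B^j$ and $U^j$ are both powers of $(BU)^j$. Since the coordinates are isometries, $P_n^{Nj}(x)\equiv x\pmod{p^k}$ holds if and only if
$$B^jy\equiv y\pmod{p^{k-1}}\quad\text{and}\quad \delta\ge k-1-\kappa-v(j).\tag{8}$$
This gives the period.

The linear part of $U$ at $0$ is the identity modulo $p$. In the exceptional case, this follows from Step 2 of Lemma 4. Lemmas 2 and 3 now show that $J$ is similar to $B$ modulo $p$. ∎

## III. Functional Graph of a Generalized Chebyshev Map

### A. A Normal Form for $G_k$

Lemma 3 also describes the edges outside the periodic part. Primes below denote the data attached to $b'$.

**Theorem 2.** *Let $b$ and $b'=P_n(b)$ be ordinary, and write $t^n=gt'$ with $g\in W$. There are polynomials $Q_i$ over $\mathbb Z_p$, homogeneous of weight $e_i'$, with $I_i'(g^{-1}X)=Q_i(I(X))$. For $x\in D_b$,*
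$$L_i'(P_n(x))=n^{e_i'}\,Q_i(L(x)).\tag{9}$$
*In particular, if $p>h+1$, then $G_k$ is isomorphic to the graph on $\bigsqcup_b pM_b/p^kM_b$ whose edges are given by (9).*

*Proof.* The group $W_t$ fixes $t^n$, so $g^{-1}W_tg\subset W_{t'}$. Hence $I_i'(g^{-1}X)$ is $W_t$-invariant, which gives $Q_i$. Since $P_n(x)=\chi(t'\cdot g^{-1}s^n)$, one has
$$L_i'(P_n(x))=I_i'(n\,g^{-1}\log s),$$
which is (9). If $p>h+1$, every $b$ is ordinary, and Lemma 3 identifies the vertices. ∎

### B. Evolution Rules of the Cycles with Respect to $k$

The next theorem shows that the cycles of every $G_k$ are determined by data modulo $p$ and the single integer $w$.

**Theorem 3.** *For all $k,m\ge1$, the number of fixed points of $P_n^m$ in $(\mathcal O/p^k)^r$ is given by (1). The factor $\varepsilon_b$ equals $2$ if $b$ is exceptional, $p\nmid n$ and $k-1>w+v(m)$. It equals $1$ otherwise.*

*Proof.* If $p\mid n$, then $a_b=0$, and Theorem 1 gives one fixed point above each fixed $b$.

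Let $p\nmid n$, let $b$ be fixed by $P_n^m$, and write $m=Nj$. The order of $B$ is prime to $p$. So averaging shows that the first condition in (8) defines a free direct summand of $M_b/p^{k-1}M_b$. Its rank is $\dim\ker(J^j-1)=a_b$.

Put $c=w+v(m)$. If $k-1\le c$, the second condition in (8) is automatic, and there are $q^{a_b(k-1)}$ solutions. If $k-1>c$, it requires $y\equiv0\pmod{p^{k-1-c}}$, which leaves $q^{a_bc}$ solutions. For exceptional $b$, it also allows $y\equiv y_*\pmod{p^{k-1-c}}$. Since $By_*=y_*$ and $y_*\not\equiv0\pmod p$, this gives a second, disjoint set of the same size. ∎

The number $2q^{a_bc}$ is not a power of $p$, so it is not the size of the fixed set of a linear map. Thus the hypothesis $p>h+1$ in Theorem 2 cannot be weakened to $p=h+1$.

**Corollary 1.** *Let $p\nmid n$, and let $b$ lie on a cycle of length $N$ in $G_1$. Let $o$ be the order of $J$, and put $a(j)=\dim\ker(J^j-1)$. For $l\mid o$ and $i\ge0$, put*
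$$Z_l(i)=\varepsilon(i)\sum_{j\mid l}\mu_{\mathrm{M\ddot ob}}(l/j)\,q^{\,a(j)\min(k-1,\;\kappa+i)},\qquad Z_l(-1)=0,$$
*where $\varepsilon(i)=2$ if $b$ is exceptional and $k-1>\kappa+i$, and $\varepsilon(i)=1$ otherwise. Above this cycle, $G_k$ has exactly*
$$\frac{Z_l(i)-Z_l(i-1)}{l\,p^i}$$
*cycles of length $Nlp^i$, and no others.*

*Proof.* Apply the count in the preceding proof with $m=Njp^i$. Since $p\nmid o$, the fixed spaces of $J^{jp^i}$ and $J^j$ coincide. By Möbius inversion, $Z_l(i)$ counts the vertices above $b$ whose least period is $Nlp^{i'}$ with $i'\le i$. A cycle of length $Nlp^i$ has $lp^i$ vertices above $b$. ∎

**Corollary 2.** *The number of cycles of length $m$ in $G_k$ is constant for $k\ge w+v(m)+1$ if $p>h+1$. It is constant for $k\ge w+v(m)+2$ if $p=h+1$.*

*Proof.* In these ranges, (1) is independent of $k$ for every divisor of $m$. ∎

The exponents $a_b$ can be read off from (6). Consider type $A_{d-1}$, where $h=d$ and $b$ lists the coefficients of a monic polynomial of degree $d$ whose roots have product $1$. If $p\nmid n$ and $P_n^m(b)=b$, then $\alpha\mapsto\alpha^{n^m}$ permutes the distinct roots. Suppose that its orbits have lengths $\lambda_j$ and consist of roots of multiplicity $\mu_j$. Then
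$$a_b=\sum_j\left\lfloor\frac{\mu_j}{\mathrm{ord}_p(n^{m\lambda_j})}\right\rfloor-[\,n^m\equiv1\ (\mathrm{mod}\ p)\,],$$
where $[\cdot]$ is $1$ if the statement holds and $0$ otherwise. Indeed, the $I_i$ may be taken to be the power sums of degrees $1,\dots,\mu_j$ in each block of equal roots, with the total sum of degree one removed. An orbit contributes one fixed vector in degree $e$ exactly when $n^{me\lambda_j}\equiv1\pmod p$.

The following examples are evaluated by hand from Corollary 1.

*Example 1.* Take $r=1$, $q=p=3$, $n=11$ and $k=4$, so that $w=1$. Each of the two exceptional classes has $6,4,1$ cycles of lengths $1,3,9$, respectively. The ordinary class has $3,2,2$. The totals $15,10,4$ agree with the table for these parameters in [8].

*Example 2.* Take type $A_2$, $q=p=5$ and $n=7$, so that $w=2$. At $b=\chi(1)$, the eigenvalues of $J$ are $7^2$ and $7^3$, of orders $2$ and $4$ modulo $5$. Table II lists the cycles above $b$.

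**Table II. Cycles above $\chi(1)$ in Example 2, for $k\ge3$ and $1\le i\le k-3$.**

| Length | $1$ | $2$ | $4$ | $2\cdot5^i$ | $4\cdot5^i$ |
|---|---|---|---|---|---|
| Number | $1$ | $12$ | $150$ | $10$ | $150\cdot5^i-5$ |

The last entry grows with $i$. So the rule of [8, Theorem 2], that multiplying a long cycle length by $p$ and raising $k$ by one preserves the count, does not extend to higher rank.

### C. The Trees of $G_k$

For a vertex $x$, let $\mathrm{Tr}(x)$ be the tree rooted at $x$ in which the children of each vertex are its non-periodic preimages. Write $\langle\mathcal F\rangle$ for the tree obtained by joining a forest $\mathcal F$ to a new root.

We first recall the trees of the $n$-th power map on a finite abelian group $\Gamma$ [7], [17], written additively. The *height* of an element is the supremum of the $j$ for which it lies in $n^j\Gamma$. It is infinite exactly for the periodic elements. Put $\nu_j=|\Gamma[n^j]|/|\Gamma[n^{j-1}]|$.

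An element of height $i$ has $\nu_{j+1}$ preimages of height at least $j$ when $j<i$, because these form a coset of $\Gamma[n]\cap n^j\Gamma$. It has none when $j\ge i$. Its tree is therefore
$$\mathcal E_i=\Big\langle\bigoplus_{0\le j<i}\big(\nu_{j+1}-[\,j+1<i\,]\,\nu_{j+2}\big)\times\mathcal E_j\Big\rangle,\qquad 0\le i\le\infty.\tag{10}$$

Call a vertex *regular* if $W_t=1$. Such a vertex is represented by the element $(t,L(x))$ of
$$\Gamma_f=\{t\in\mathbb T(\mathcal O'):t^q=ft\}\times pM_f/p^kM_f,\qquad M_f=\{X\in\mathfrak t(\mathcal O'):\sigma X=fX\}.$$

**Proposition 1.** *In every rank, the tree of a regular vertex is the tree $\mathcal E_i$ of $\Gamma_f$, where $i$ is the height of the element representing it.*

*Proof.* Let the vertex be $(t,X)$. Since $W_t=1$, each preimage has exactly one representative $(t_1,X_1)$ with $t_1^n=t$, and $W_{t_1}=1$. If $t_1^q=f_1t_1$, then $f_1t=t^q=ft$, so $f_1=f$. By (9), the edge condition is $nX_1=X$. Thus the preimages in $G_k$ correspond bijectively to those in $\Gamma_f$.

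In both graphs, $(t,X)$ is periodic if and only if the order of $t$ is prime to $n$ and either $p\nmid n$ or $X=0$. For $G_k$, this is Theorem 1. The result follows by induction on the height of the tree. ∎

Now let $r=1$ and $p>3$. The map $x\mapsto2x$ identifies the graph of $T_n$ with $G_k$. For $\eta=\pm1$, the first factor of $\Gamma_\eta$ is cyclic of order $q-\eta$. Also $M_{1}=\mathcal O$ and $M_{-1}=\sqrt\xi\,\mathcal O$, where $\xi$ is a non-square unit. Put $e=v(n)$, and let $\mathcal E_i^\eta$ be the trees (10) obtained from
$$|\Gamma_\eta[n^j]|=\gcd(n^j,q-\eta)\,q^{\min(k-1,\,je)}.$$

The regular vertices are the pairs $(t,X)\in\Gamma_\eta$ with $t\ne\pm1$, taken up to inversion. Taking $I(X)=X^2$, the other vertices are the pairs $(\zeta,Y)$ with $\zeta=\pm1$ and $Y\in p\mathcal O/p^k\mathcal O$. By Theorem 2, the edges are
$$(t,X)\mapsto\begin{cases}(t^n,\,nX)&\text{if }t^n\ne\pm1,\\ (t^n,\,n^2X^2)&\text{if }t^n=\pm1,\end{cases}\qquad(\zeta,Y)\mapsto(\zeta^n,\,n^2Y).\tag{11}$$

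Define the *character* of $Y\neq0$ to be the quadratic character of $Y/p^{v(Y)}$ modulo $p$. Let $\alpha_j^\eta(\zeta)$ be the number of $t\ne\pm1$ with $t^n=\zeta$ in the cyclic group of order $(q-\eta)/\gcd(n^j,q-\eta)$. Put
$$\beta_j^\eta(Y)=\begin{cases}q^{\,k-\min(k,\ \max(1+je,\ \lceil k/2\rceil-e))}&\text{if }Y=0,\\ 2q^{\,i+e}&\text{if }Y\ne0\text{ has character }\eta,\ v(Y)=2i\text{ and }i>(j+1)e,\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 4.** *Let $r=1$ and $p>3$. The regular vertices have the trees of Proposition 1. The remaining trees are*
$$\mathrm{Tr}(\zeta,Y)=\Big\langle\bigoplus_{\eta=\pm1}\ \bigoplus_{j\ge0}\frac{\alpha_j^\eta\beta_j^\eta-\alpha_{j+1}^\eta\beta_{j+1}^\eta}{2}\times\mathcal E_j^\eta\ \oplus\bigoplus_{(\zeta_1,Y_1)}\mathrm{Tr}(\zeta_1,Y_1)\Big\rangle,\tag{12}$$
*where $(\zeta_1,Y_1)$ runs over the non-periodic solutions of $\zeta_1^n=\zeta$, $n^2Y_1=Y$. The tree depends only on $\zeta$ and on the valuation and character of $Y$.*

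*Proof.* By (11), the regular preimages of $(\zeta,Y)$ are the pairs $(t,X)$ with $t\ne\pm1$, $t^n=\zeta$ and $n^2X^2=Y$, up to inversion. None of them is periodic. Such a pair has height at least $j$ exactly when $t$ is an $n^j$-th power and $v(X)\ge1+je$. There are $\alpha_j^\eta(\zeta)$ choices of $t$. We count the choices of $X$.

- If $Y=0$, the equation says that $v(X)\ge\lceil k/2\rceil-e$. This gives the first case of $\beta_j^\eta$.
- If $Y\ne0$, the equation is solvable only if $Y$ has character $\eta$ and $v(Y)=2i$ is even. Then $v(X)=i-e$, which must be at least $1+je$. The unit part of $X$ is defined modulo $p^{k-i+e}$, and is prescribed up to sign modulo $p^{k-2i}$. This gives $2q^{i+e}$ solutions.

Hence there are $\alpha_j^\eta\beta_j^\eta/2$ regular children of type $\eta$ and height at least $j$. Proposition 1 now gives (12). Finally, for any unit $c\in\mathcal O$, the substitution $X\mapsto cX$, $Y\mapsto c^2Y$ is an automorphism of (11). This proves the last assertion. ∎

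The recursion (12) terminates, since it visits only non-periodic vertices. Together with the cycles, it determines $G_k$ up to isomorphism:

- Every vertex on a regular cycle of type $\eta$ carries the tree $\mathcal E_\infty^\eta$.
- If $p\mid n$, the other cycles are the fixed points $(\zeta,0)$ with $\zeta^n=\zeta$.
- If $p\nmid n$, each $\zeta$ with $\zeta^n=\zeta$ gives the fixed point $(\zeta,0)$ and further cycles. For $1\le i<k$, the $(q-1)q^{k-1-i}/2$ values of $Y$ with valuation $i$ and a given character form cycles whose length is the order of $n^2$ modulo $p^{k-i}$. All their vertices carry the same tree.

When $p\nmid n$, the number $\beta_j^\eta(Y)$ does not depend on $j$. So $\mathrm{Tr}(\zeta,Y)$ is obtained from the corresponding tree over $\mathbb F_q$ by repeating each maximal regular branch of type $\eta$ exactly $\beta_0^\eta(Y)$ times.

*Example 3.* Take $q=p=5$ and $n=k=3$. Formula (12) gives $5$ regular children for $(1,0)$. For $Y\neq0$, it gives $10$ if $v(Y)=2$ and $Y$ has character $-1$, and none otherwise. This can be checked directly from $P_3(x)-2=(x-2)(x+1)^2$.

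## IV. Application to Key Exchange

In the protocol discussed in [2], [8], the state $x$ is public, and each party publishes an iterate of $x$ with a secret number of steps. The session key lies on the orbit of $x$. One might hope to strengthen the protocol by using more variables or a larger $k$. Let $p>h+1$ and $p\nmid n$, and let $x$ be periodic.

By Theorem 1, the period of $x$ is at most $No\,p^{\max(0,k-1-\kappa)}$. The $p$-part of this bound is attained whenever $\delta=0$, that is, for a proportion $1-q^{-r}$ of the residue class. Raising $k$ by one thus multiplies the number of states by $q^r$, but this bound by at most $p$.

Moreover, the $p$-part of the period offers no protection. Suppose that the secret exponent is known modulo $No$. After iterating the published state fewer than $No$ times, one has a state $x'=P_n^{Noj}(x)$. Choose $i$ with $v(y_i)=\delta$. By (6),
$$y_i(x')/y_i(x)\equiv\gamma^{Noe_ij}\pmod{p^{k-1-\delta}}.$$
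One $p$-adic logarithm now gives $j$ modulo $p^{\max(0,k-1-\kappa-\delta)}$, which determines the exponent modulo the period. An exhaustive search therefore needs at most $No$ trials, a number independent of $k$. A related weakness in one variable was found by Yoshioka [18].

## V. Conclusion

For every irreducible root system and every prime $p>h$, we determined all periods and all cycle numbers of the generalized Chebyshev maps over Galois rings. For $p>h+1$, we reduced the entire graph to a weighted homogeneous normal form. In one variable, this gives every tree for $p>3$.

Some cases remain open. Primes $p\le h$ are not treated; in one variable, this excludes only $p=2$. For $p=h+1$, the trees are determined only at regular vertices. In rank at least two, the trees at non-regular vertices are specified by Theorem 2, but we have no enumeration of them comparable to (12).
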